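\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{upgreek}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\def \Z {{\mathbb Z}}
\def \cE {{\mathcal E}}
\def \cF {{\mathcal F}}
\def \cG {{\mathcal G}}
\def \eps {\varepsilon}
\def \emptyset {\varnothing}

\begin{document}

\title[Exponential extinction time by a single block argument]{Exponential extinction time of the contact process by a single block argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mountford, Mourrat, Valesin and Yao proved that, for every infection rate above the critical value of $\Z$, the contact process on a finite tree of bounded degree survives for a time that is exponential in the number of vertices. We give a short proof of this theorem. By walking around the tree, we find a chain of linearly many overlapping segments, and we compare the contact process with oriented percolation on a strip indexed by this chain. The proof needs no induction on the size of the tree and no coupling estimate on the tree. The same tools give a short proof that the normalized extinction time is asymptotically exponential.
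\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $G$ be a graph with vertex set $V$, and let $\lambda>0$. In the contact process $(\xi_t)_{t\ge0}$ on $G$, the state $\xi_t\subseteq V$ is the set of vertices that are \emph{infected} at time $t$. Each infected vertex recovers at rate $1$, and infects each of its neighbors at rate $\lambda$. We write $\lambda_c(\Z)$ for the critical rate on the integer line, above which a single infection has a positive probability of lasting forever. General references are \cite{lig85,lig99}.

When $G$ is finite, the infection eventually disappears, and one is interested in the \emph{extinction time}
$$
\uptau_G=\inf\{t:\xi_t=\emptyset\},\qquad\text{where }\xi_0=V.
$$
On an interval of $\Z$ with $n$ vertices, it is logarithmic in $n$ for $\lambda<\lambda_c(\Z)$ and exponential in $n$ for $\lambda>\lambda_c(\Z)$ \cite{durliu,dursc}. Mountford, Mourrat, Valesin and Yao \cite{MMVY} discovered that the exponential lower bound extends to all trees of bounded degree. As in their paper, $\Lambda(n,d)$ denotes the class of $n$-vertex trees whose degrees are at most $d$, and $\cG(n,d)$ the class of graphs that are spanned by such a tree. Our purpose is to give a simple proof of their main result. The following statement contains Theorems~1.1 and~1.3 of \cite{MMVY}.

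\begin{theorem}
\label{t:main}
Let $d\ge2$ and $\lambda>\lambda_c(\Z)$. There is $c>0$ such that, for all sufficiently large $n$ and every $G\in\cG(n,d)$,
$$
E[\uptau_G]\ge e^{cn}\qquad\text{and}\qquad P\left[\uptau_G\le e^{cn}\right]\le 16\,e^{-cn}.
$$
\end{theorem}

With little extra work, we also recover Theorem~1.2 of \cite{MMVY}. We do not revisit the application to random graphs given there.

\begin{theorem}
\label{t:meta}
Let $d\ge2$ and $\lambda>\lambda_c(\Z)$. For every sequence $G_n\in\cG(n,d)$ and every $x\ge0$,
$$
\lim_{n\to\infty}P\left[\uptau_{G_n}>x\,E[\uptau_{G_n}]\right]=e^{-x}.
$$
\end{theorem}

The original proof of Theorem~\ref{t:main} has four stages. The first is a stretched exponential lower bound. The second shows that a surviving process on the tree soon coincides with the one started from full occupancy. The third uses auxiliary ``Phoenix'' processes to prove that the mean extinction time is almost supermultiplicative when the tree is cut in two. The last is an induction over scales. Cranston, Mountford, Mourrat and Valesin \cite{CMMV} dispensed with the Phoenix processes in the case of regular trees, and Schapira and Valesin \cite{SV} then gave a proof for all trees of bounded degree, which is the simplest one we know of. It still consists of a preliminary lower bound, a coupling estimate on the whole tree, a product inequality and an induction. Their method also applies to unbounded degrees, where it gives the exponential limit law and a lower bound $\exp\{c_\eps n/(\log n)^{1+\eps}\}$; we do not treat that case.

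\medskip

The proof given here uses none of these four stages. It is a block argument at one fixed scale $\ell$, in which every block lives on a segment of the tree. Section~\ref{s:remind} collects the classical facts about the process on $\Z$ that we take for granted. In Section~\ref{s:chain}, we walk around the tree and extract a chain of linearly many segments, each of length at most $4\ell$ and sharing at least $\ell$ edges with the next. Segments that are far apart in the chain may intersect. The key point is that the chain can nevertheless be split into $6d$ families of disjoint segments, \emph{however large $\ell$ is}. In Section~\ref{s:perc}, we see that this is enough independence for the usual contour argument, and Theorem~\ref{t:main} follows. Theorem~\ref{t:meta} is proved in Section~\ref{s:meta}.

The separate ingredients are old. The comparison of the one-dimensional process with oriented percolation goes back to Durrett and Griffeath \cite{DG}, and the contour argument is adapted from \cite[Section~10]{Du84}. The walk around a tree is a standard device, and our coloring is the greedy coloring of the intersection graph of a family of subtrees, which is chordal \cite{Ga}. What we add is the chain of Section~\ref{s:chain}, through which the one-dimensional argument applies to an arbitrary tree of bounded degree.

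\medskip

\noindent\textbf{Notations.} Throughout, $d\ge2$ and $\lambda>\lambda_c(\Z)$ are fixed. A \emph{segment} is a subgraph isomorphic to an interval $\{0,\ldots,j\}$ of $\Z$, and $j$ is its \emph{length}. In a tree, $[x,y]$ is the segment with endpoints $x$ and $y$. Note that a non-empty intersection of two segments of a tree is a segment.

\section{Background on the contact process}
\label{s:remind}

We use the graphical construction. Each vertex carries a Poisson process of \emph{recovery marks} with rate $1$, and each ordered pair of neighbors carries a Poisson process of \emph{arrows} with rate $\lambda$. These processes are independent, and together they form the \emph{Harris system}. We discard the null event that two of them have a point at the same time. An \emph{infection path} is a right-continuous function $\gamma:[a,b]\to V$, with finitely many jumps, that avoids recovery marks and jumps only along arrows. We write $(x,a)\to(y,b)$ if such a path has $\gamma(a)=x$ and $\gamma(b)=y$, and extend this notation to sets in the obvious way. The process started from $A\subseteq V$ is
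$$
\xi^A_t=\{y: A\times\{0\}\to(y,t)\}.
$$
Thus $\uptau_G>t$ exactly when $V\times\{0\}\to V\times\{t\}$, and deleting edges can only decrease $\uptau_G$. The law of the Harris system on a time interval is unchanged if both time and the arrows are reversed.

The only results that we quote are the following. The third is not needed for Theorem~\ref{t:main}.

\begin{proposition}
\label{p:classical}
For $\lambda>\lambda_c(\Z)$, the following hold.
\begin{enumerate}
\item Let $r_t$ be the rightmost infected site for the process on $\Z$ started from $\{\ldots,-1,0\}$. Then $r_t/t$ converges almost surely to a positive constant \textup{(\cite{Du80}; see also \cite[Section~VI.2]{lig85})}.
\item As $j\to\infty$, $j^{-1}\log\uptau_{\{0,\ldots,j\}}$ converges in probability to a positive constant \textup{\cite{dursc}}.
\item The process on $\Z_+=\{0,1,\ldots\}$ started from $\{0\}$ survives forever with positive probability \textup{\cite{DG}}.
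\end{enumerate}
\end{proposition}

Let $J$ be a segment. An infection path is \emph{in $J$} if it uses only vertices and edges of $J$. We say that $J$ \emph{holds during} $[a,b]$ if some infection path in $J$ is defined on the whole of $[a,b]$. A \emph{sweep of $J$ during} $[a,b]$ is an infection path in $J$, defined on a subinterval of $[a,b]$, that goes from one endpoint of $J$ to the other. We say that $J$ is \emph{swept during} $[a,b]$ if there is such a sweep in each of the two directions.

\begin{lemma}
\label{l:likely}
Let $\eps>0$. For all sufficiently large $\ell$, each of the following events has probability at least $1-\eps$:
\begin{enumerate}
\item a given segment of length at least $\ell$ holds during a given time interval of length $2\ell^2$;
\item a given segment of length at most $4\ell$ is swept during a given time interval of length $\ell^2$.
\end{enumerate}
\end{lemma}

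\begin{proof}
The first event fails with probability at most $P[\uptau_{\{0,\ldots,\ell\}}\le2\ell^2]$. For the second, note that an infection path in $\Z$ from a site $\le0$ to a site $\ge4\ell$ contains a left-to-right sweep of $\{0,\ldots,j\}$ for every $j\le4\ell$. By symmetry, the second event thus fails with probability at most $2P[r_{\ell^2}<4\ell]$. Both bounds tend to $0$ by Proposition~\ref{p:classical}.
\end{proof}

\begin{lemma}
\label{l:meet}
Let $\gamma$ and $\gamma'$ be infection paths in a segment $J$, both defined on $[a,b]$.
\begin{enumerate}
\item Every sweep $\sigma$ of $J$ during $[a,b]$ meets $\gamma$, that is, $\sigma(s)=\gamma(s)$ for some $s$.
\item If $J$ is swept during $[a,b]$, then $(\gamma(a),a)\to(\gamma'(b),b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $J$ with $\{0,\ldots,j\}$. Since no two arrows are simultaneous, the difference of two infection paths in $J$ changes by at most $1$ at a time, so it cannot change sign without vanishing. This gives (1).

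For (2), if $\gamma$ and $\gamma'$ meet, we switch from one to the other at a meeting time. Otherwise we may assume by symmetry that $\gamma<\gamma'$ throughout $[a,b]$. A sweep $\sigma$ from $0$ to $j$ meets $\gamma$. At that time it is to the left of $\gamma'$, so it meets $\gamma'$ later. Follow $\gamma$, then $\sigma$, then $\gamma'$.
\end{proof}

\section{A chain of segments}
\label{s:chain}

The geometry of the tree enters the proof of Theorem~\ref{t:main} only through the next lemma.

\begin{lemma}
\label{l:chain}
Let $T\in\Lambda(n,d)$ and let $\ell\ge1$ be an integer. There are segments $J_1,\ldots,J_m$ of $T$, with $m\ge n\,d^{-2\ell-1}-1$, such that:
\begin{enumerate}
\item each $J_i$ has length at most $4\ell$;
\item for $1\le i<m$, the segment $J_i\cap J_{i+1}$ has length at least $\ell$;
\item the indices $1,\ldots,m$ can be colored with $6d$ colors so that $J_i$ and $J_j$ have no common vertex whenever $i\neq j$ have the same color.
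\end{enumerate}
\end{lemma}

\begin{proof}
Fix a root $x_0$, and consider a depth-first walk from $x_0$. It visits every vertex and crosses every edge exactly twice. Call $x_0$ the initial \emph{stop}, and make a new stop as soon as the walk is at distance $2\ell$ from the latest one. Let $x_0,\ldots,x_p$ be the stops. The balls of radius $2\ell$ around them cover $T$, and each ball has at most $1+d+\cdots+d^{2\ell}\le d^{2\ell+1}$ vertices. Hence $p\ge n\,d^{-2\ell-1}-1$.

Start from the list $S_1,\ldots,S_p$, where $S_j=[x_{j-1},x_j]$. The segments $S_j$ and $S_{j+1}$ both issue from $x_j$ and have length $2\ell$. They share their first $h$ edges, for some $h\ge0$, and then separate for good. If $h\ge\ell$, we do nothing. If $h<\ell$, we insert between them the segment $[x_{j-1},x_{j+1}]$, which is made of the remaining $2\ell-h>\ell$ edges of each. The resulting list $J_1,\ldots,J_m$ has $m\ge p$ terms and satisfies (1) and (2).

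Between the stops $x_{j-1}$ and $x_j$, the walk crosses every edge of $S_j$. An edge therefore lies in $S_j$ for at most two values of $j$. An inserted segment is contained in the union of its two neighbors in the list, so an edge lies in $J_i$ for at most six values of $i$. Since all the segments have positive length, a vertex lies in $J_i$ for at most $6d$ values of $i$.

Call the vertex of a segment that is closest to the root its \emph{top}. We color the terms of the list one at a time, in order of non-decreasing distance from the top to the root. Suppose that $J_i$ shares a vertex $z$ with a previously colored $J_j$. Both tops lie on $[z,x_0]$, and the top of $J_i$ is between $z$ and the top of $J_j$. Hence $J_j$ contains the top of $J_i$. It follows that $J_i$ intersects at most $6d-1$ previously colored terms, and a color is available for it.
\end{proof}

\section{Comparison with oriented percolation}
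\label{s:perc}

In this section we prove Theorem~\ref{t:main}. Fix $\ell=\ell(d,\lambda)$ for which Lemma~\ref{l:likely} holds with $\eps=8^{-24d}/3$, and set $t=\ell^2$. Let $T\in\Lambda(n,d)$, and take the segments $J_1,\ldots,J_m$ and the coloring given by Lemma~\ref{l:chain}. We assume that $n\ge3d^{2\ell+1}$, so that $m\ge2$.

A \emph{site} is a pair of integers $(i,k)$ with $1\le i\le m$, $k\ge0$ and $i+k$ even. It has \emph{column} $i$ and \emph{height} $k$, and it receives the color of $i$. A \emph{bond} joins two sites of the form $(i,k)$ and $(i\pm1,k+1)$. The site $(i,k)$ is \emph{good} if
\begin{itemize}
\item $J_i$ is swept during $[kt,(k+1)t]$, and
\item $J_i\cap J_j$ holds during $[kt,(k+2)t]$, for each $j=i\pm1$ in $\{1,\ldots,m\}$.
\end{itemize}
Otherwise it is \emph{bad}, which happens with probability at most $3\eps=8^{-24d}$.

The state of $(i,k)$ depends only on the Harris system in $J_i\times[kt,(k+2)t]$. Two distinct sites of the same color either have disjoint segments, or lie in the same column and have heights differing by at least $2$. The sites of any one color are therefore mutually independent. A finite set $F$ of sites contains at least $|F|/(6d)$ sites of one color, so
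\begin{equation}
\label{e:bad}
P[\text{all sites of }F\text{ are bad}]\le8^{-4|F|}.
\end{equation}

A site of height $N$ is \emph{reached} if it is the last term of a sequence of sites $(i_0,0),\ldots,(i_N,N)$ in which $|i_{k+1}-i_k|=1$ and $(i_k,k)$ is good for every $k<N$. In particular, all sites of height $0$ are reached.

\begin{lemma}
\label{l:survive}
Let $N\ge1$. If some site of height $N$ is reached, then $\uptau_T>Nt$.
\end{lemma}

\begin{proof}
Take a sequence as above. For $0\le k<N$, let $\gamma_k$ be an infection path in $J_{i_k}\cap J_{i_{k+1}}$ defined on $[kt,(k+2)t]$. For $1\le k<N$, both $\gamma_{k-1}$ and $\gamma_k$ are in $J_{i_k}$ throughout $[kt,(k+1)t]$, and $J_{i_k}$ is swept during this interval. By Lemma~\ref{l:meet},
$$
\big(\gamma_{k-1}(kt),\,kt\big)\to\big(\gamma_k((k+1)t),\,(k+1)t\big).
$$
Following $\gamma_0$ up to time $t$ and then these connections in turn, we obtain an infection path defined on $[0,Nt]$.
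\end{proof}

\begin{lemma}
\label{l:contour}
For $N\ge1$, the probability that no site of height $N$ is reached is at most $4N\,2^{-m}$.
\end{lemma}

\begin{proof}
In each unit square of the grid $[1,m]\times[0,\infty)$, one diagonal is a bond; we call the other one its \emph{dual edge}. Suppose that no site of height $N$ is reached, and hence no higher site either. For each bond with exactly one reached endpoint, draw the dual edge, oriented so that this endpoint is on its right-hand side. A drawn edge points towards increasing $i$ exactly when the reached endpoint of its bond is the lower one. This endpoint is then bad, since otherwise the upper one would be reached as well.

The drawn edges contain a directed self-avoiding path from column $1$ to column $m$. Indeed, consider an endpoint $(i,k)$ of dual edges, with $1<i<m$. As we turn around it through the adjacent sites, we pass from reached to unreached as often as from unreached to reached. (For $k=0$ we make a half-turn, which begins and ends at reached sites.) So as many drawn edges enter $(i,k)$ as leave it. On the other hand, the bonds between columns $1$ and $2$ form a zigzag from a reached site at height $0$ to an unreached one at height $N$, so one more drawn edge leaves column $1$ than enters it. The finitely many drawn edges thus form a unit flow from column $1$ to column $m$, and the path exists.

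There are at most $N4^L$ self-avoiding paths of $L$ dual edges that start in column $1$ at height at most $N$. Fix one that ends in column $m$. Then $L\ge m-1$, and at least $L/2$ of its steps go towards increasing $i$. A site is the lower endpoint of at most two bonds, so the bonds crossed by these steps have at least $L/4$ distinct lower endpoints. For the path to be drawn, all of these must be bad, which by \eqref{e:bad} has probability at most $8^{-L}$. The probability in the statement is therefore at most
\[
\sum_{L\ge m-1}N\,4^L\,8^{-L}=4N\,2^{-m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $T\in\Lambda(n,d)$ be a spanning tree of $G$, and put $c=\frac12\,d^{-2\ell-1}\log2$, so that $2^{-m}\le2e^{-2cn}$. For $s\ge1$, Lemmas~\ref{l:survive} and~\ref{l:contour} with $N=\lceil s\rceil\le2s$ give
$$
P[\uptau_G\le s]\le P[\uptau_T\le Nt]\le16\,s\,e^{-2cn}.
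$$
The choice $s=e^{cn}$ yields the bound on the probability. The choice $s=2e^{cn}$ yields $E[\uptau_G]\ge2e^{cn}(1-32e^{-cn})$, which is at least $e^{cn}$ for $n$ large.
\end{proof}

\section{Metastability}
\label{s:meta}

We prove Theorem~\ref{t:meta} by showing that $\uptau_G$ is almost memoryless, in the spirit of \cite{CGOV,Mo93}. The idea of making the process and its time reversal meet on a long segment comes from \cite{MMVY,SV}. Here a single meeting is enough, and no rate is needed for its probability.

\begin{lemma}
\label{l:reach}
There is $\rho>0$ such that, for all sufficiently large $D$ and all $0\le j\le D$, the process on $\{0,\ldots,j\}$ started from $\{0\}$ infects $j$ by time $D^2$ with probability at least $\rho$.
\end{lemma}

\begin{proof}
Let $2\rho$ be the survival probability in part (3) of Proposition~\ref{p:classical}. By Lemma~\ref{l:likely}, for $D$ large, the following both occur with probability at least $\rho$: there is an infection path $\gamma:[0,D^2]\to\Z_+$ with $\gamma(0)=0$, and $\{0,\ldots,D\}$ is swept during $[0,D^2]$. In that case, either $\gamma$ visits $D$, or it meets a sweep from $0$ to $D$ by Lemma~\ref{l:meet}. Either way, some infection path in $\Z_+$ from $(0,0)$ visits $D$ by time $D^2$. Stop it at its first visit to $j$.
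\end{proof}

\begin{proposition}
\label{p:memory}
There is a sequence $\delta_n\to0$ such that, for every $G\in\cG(n,d)$ and all $a,b\ge2n^3$,
$$
0\le P[\uptau_G>a]\,P[\uptau_G>b]-P[\uptau_G>a+b]\le\delta_n.
$$
The first inequality holds for all $a,b\ge0$.
\end{proposition}

\begin{proof}
The events
$$
\cE_1=\big\{V\times\{0\}\to V\times\{a\}\big\},\qquad \cE_2=\big\{V\times\{a\}\to V\times\{a+b\}\big\}
$$
are independent, have probabilities $P[\uptau_G>a]$ and $P[\uptau_G>b]$, and both contain $\{\uptau_G>a+b\}$. This proves the first inequality.

For the second, we may assume that $n$ is large. Let $T\in\Lambda(n,d)$ span $G$, let $J=[y,z]$ be a longest segment of $T$, and let $D$ be its length. Since $D<n\le d^{D+1}$, the length $D$ tends to infinity with $n$, uniformly in $G$, and $s=2D^3$ is at most $\min(a,b)$. Consider the events
\begin{itemize}
\item[$\cF_1$:] some sweep of $J$ during $[a-s,a]$ starts at a point $(x,u)$ such that $V\times\{0\}\to(x,u)$;
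\item[$\cF_2$:] some sweep of $J$ during $[a,a+s]$ ends at a point $(x,u)$ such that $(x,u)\to V\times\{a+b\}$;
\item[$\cF_3$:] $J$ holds during $[a-s,a+s]$.
\end{itemize}
If all three occur, then the path given by $\cF_3$ meets the first sweep and then the second, by Lemma~\ref{l:meet}, and so $\uptau_G>a+b$.

Suppose that a vertex $x$ is infected at some given time. Apply Lemma~\ref{l:reach} to the segment $[x,y]$ of $T$, and then, by the strong Markov property, to $J$. We find that, with probability at least $\rho^2$, a sweep of $J$ starting from an infected point occurs within the next $2D^2$ units of time. Cut $[a-s,a]$ into $D$ intervals of length $2D^2$. On $\cE_1$, some vertex is infected at the beginning of each of them, so the Markov property gives
$$
P[\cE_1\setminus\cF_1]\le(1-\rho^2)^D.
$$
Reversing time and the arrows on $[0,a+b]$ gives the same bound for $P[\cE_2\setminus\cF_2]$. Therefore
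$$
P[\cE_1\cap\cE_2]-P[\uptau_G>a+b]\le2(1-\rho^2)^D+P\left[\uptau_{\{0,\ldots,D\}}\le4D^3\right].
$$
The right-hand side tends to $0$ as $D\to\infty$, by part (2) of Proposition~\ref{p:classical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:meta}]
Let $X_n=\uptau_{G_n}/E[\uptau_{G_n}]$. Markov's inequality and the first inequality of Proposition~\ref{p:memory} give $P[X_n>2k]\le2^{-k}$ for every integer $k\ge1$. Hence $(X_n)$ is tight and uniformly integrable, and any subsequential limit $X$ in distribution has mean $1$. Let $f(x)=P[X>x]$. By Theorem~\ref{t:main}, $E[\uptau_{G_n}]/n^3\to\infty$. Proposition~\ref{p:memory} thus gives $f(x+y)=f(x)f(y)$ whenever $x,y>0$ and $f$ is continuous at $x$, $y$ and $x+y$. By right-continuity, this identity holds for all $x,y\ge0$. Since $X$ has mean $1$, it follows that $f(x)=e^{-x}$.
\end{proof}

\end{document}
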